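\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Loud's ultimate velocity bound for nonlinear systems and nonlinear evolution equations with damping and bounded forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1957 Loud proved that the solutions to the scalar equation $u''+cu'+g(u)=f(t)$ ultimately satisfy $|u'|\leq 4\|f\|_{\infty}/c$, whatever the strongly increasing nonlinearity $g$. We extend this theorem to vector equations in which $g$ is the gradient of a convex potential.

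In $\re^{d}$ Loud's estimate holds with a constant that depends only on $d$. The optimal constant grows exponentially with $d$, whereas for linear systems it grows like $\sqrt{d}$. In Hilbert spaces, for potentials with convexity constant $b$, the estimate holds up to a logarithmic factor, and the optimal factor is asymptotic to $(\frac12\log(c^{2}/b))^{1/2}$. This applies to semilinear wave equations with monotone nonlinearities. Both upper bounds come from a monotonicity formula for averages of the past velocity.

In dimension one we find that the optimal constant is $2$, and we disprove the conjecture that, for given $b$ and $c$, the linear equation is the worst case.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 34C11, 34G20, 35B40, 35L90.
\end{abstract}

\section{Introduction}

This paper is concerned with the speed that a bounded force can give to a damped nonlinear oscillator with many degrees of freedom. The model is
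\begin{equation}
u''(t)+cu'(t)+\nabla G(u(t))=f(t),
\label{eqn:main}
\end{equation}
where $c>0$, the unknown takes its values in a Hilbert space, and the potential $G$ is convex. It contains the single well Duffing equation, systems of such equations with elastic coupling, and semilinear wave, beam and plate equations.

\step{Previous results}

The subject begins with the following theorem.

\begin{thmbibl}[see \cite{loud}]\label{thm:loud}
Let $g\in C^{1}(\re)$ satisfy $g(0)=0$ and $g'\geq b>0$, and let $f$ be bounded. Then all solutions to $u''+cu'+g(u)=f$ satisfy
\[
\limsup_{t\to+\infty}|u'(t)|\leq\frac{4}{c}\,\|f\|_{\infty}.
\]
\end{thmbibl}

The constant does not depend on $g$, and it vanishes as $c\to+\infty$. However stiff the spring is, it cannot be loaded slowly and then released at a speed much larger than the one due to the force alone.

Loud's proof takes place in the phase plane. Fitouri and Haraux~\cite{FH09,FH13} replaced it with differential inequalities, which also work in Hilbert spaces, and Aloui and Haraux~\cite{AH} treated linear equations with general damping operators. The resulting constants are of order $1/c+1/\sqrt{b}$, and thus do not vanish as $c\to+\infty$. An estimate of the total energy cannot do better, as stationary solutions show.

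Ghisi, Giraudo, Gobbino and Haraux~\cite{GGGH} stressed the difficulty of extending Theorem~\ref{thm:loud} to vector equations, and they found the right orders of magnitude in the linear case.

\begin{thmbibl}[{see \cite[Theorems~3.1, 4.1 and 4.2]{GGGH}}]\label{thm:linear}
Let $A\geq b>0$ be a self-adjoint operator on a separable Hilbert space. Let $K(A,c)$ be the smallest constant such that $\limsup|u'|\leq K(A,c)\limsup|f|$ for all solutions to $u''+cu'+Au=f$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item One has $cK(A,c)\leq 4[\log_{2}(2+c^{2}/b)]^{1/2}$. For the Dirichlet Laplacian on a smooth bounded domain, $cK(A,c)$ is of order $(\log c)^{1/2}$ as $c\to+\infty$.
\item In dimension $d$ one has $cK(A,c)\leq2\sqrt{d}$, and the order $\sqrt{d}$ is optimal.
\item In dimension one, $cK(b,c)$ tends to $2$ as $c^{2}/b\to+\infty$, and to $4/\pi$ as $c^{2}/b\to0$.
\end{enumerate}
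\end{thmbibl}

The upper bounds in Theorem~\ref{thm:linear} are obtained by decomposing the spectrum of $A$, a tool with no counterpart for (\ref{eqn:main}). To our knowledge, no velocity bound that vanishes as $c\to+\infty$, uniformly with respect to the potential, has been available for nonlinear systems, even in dimension two.

In the scalar linear case the optimal constant in the ultimate bound for $|u|$ is also known~\cite{H05}. For $c<2\sqrt{b}$ it is
\begin{equation}
\frac{1}{b}\coth\left(\frac{c\pi}{2\sqrt{4b-c^{2}}}\right).
\label{eqn:coth}
\end{equation}
It is conjectured in~\cite[Open problem~2]{GGGH} that the optimal linear constants for $|u|$ and $|u'|$ remain valid for every $g$ as in Theorem~\ref{thm:loud}.

\step{Our results}

We extend Loud's theorem to (\ref{eqn:main}), in finite and in infinite dimension, with constants of optimal order.

Our first result holds in every Hilbert space. If $G$ is uniformly convex with constant $b$, then (Theorem~\ref{thm:H-upper})
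\begin{equation}
\limsup_{t\to+\infty}|u'(t)|\leq\frac{1}{c}\left(1+\sqrt{18+\frac12\log^{+}\frac{c^{2}}{b}}\,\right)\limsup_{t\to+\infty}|f(t)|.
\label{eqn:intro-H}
\end{equation}
No growth condition on $G$ is involved. Thus the logarithmic correction of the linear theory is enough for all such potentials. The coefficient $1/2$ is optimal (Theorem~\ref{thm:H-lower}).

Our second result is that in $\re^{d}$ no correction is needed. For every convex potential and every bounded solution we prove (Theorem~\ref{thm:d-upper}) that
\[
\limsup_{t\to+\infty}|u'(t)|\leq\frac{C_{d}}{c}\limsup_{t\to+\infty}|f(t)|,
\qquad C_{d}:=300\cdot32^{d}.
\]
Here nonlinear systems behave very differently from linear ones, because exponential growth in $d$ is unavoidable (Theorem~\ref{thm:d-lower}). Since the constant does not depend on the mass of the oscillator, we also obtain a universal Lipschitz estimate for forced gradient flows (Corollary~\ref{cor:flow}).

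Finally, we return to the scalar equation (Theorem~\ref{thm:scalar}). The optimal constant in Theorem~\ref{thm:loud} is $2$ instead of $4$. On the other hand, the conjecture quoted above is false, for the displacement as well as for the velocity.

The gradient structure is needed. The map $g(u)=(b+ic\sqrt{b})u$ is strongly monotone on $\mathbb{C}=\re^{2}$, and yet $u(t)=\exp(-i\sqrt{b}\,t)$ solves $u''+cu'+g(u)=0$.

The upper bounds start from a classical perturbed energy, of the kind used in~\cite{FH09,FH13}. The new step is to center it at the \emph{present} position of the solution and to differentiate with respect to its decay rate. This leads to a monotonicity formula across time scales, whose algebra is that of the ground state substitution in Hardy's inequality. The example in Theorem~\ref{thm:H-lower} uses a geometric sequence of time scales, as in~\cite[Lemma~4.6]{GGGH}. The exponential example is inspired by Whitney's function that is not constant on an arc of critical points~\cite{whitney}. Dimensional constants and square roots of logarithms also occur in a different problem, the length of unforced gradient curves (see~\cite{MP,GBR}); we do not use those results.

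\step{Structure of the paper}

Section~\ref{sec:formula} contains the setting and the monotonicity formula. Sections~\ref{sec:H}, \ref{sec:d} and~\ref{sec:scalar} treat Hilbert spaces, Euclidean spaces and the real line, in this order. Section~\ref{sec:open} lists some questions that remain open.

\section{A monotonicity formula}\label{sec:formula}

\subsection{Functional setting and definitions}

Let $H$ be a real Hilbert space with norm $|\cdot|$. Let $\V$ be a Banach space that is continuously and densely embedded in $H$, so that $\V\subseteq H\subseteq\V'$. Let $G\in C^{1}(\V)$, with derivative $\nabla G:\V\to\V'$. We set
\[
\beta(z,x):=G(z)-G(x)-\langle\nabla G(x),z-x\rangle,
\]
so that $G$ is convex if and only if $\beta\geq0$. We say that $G$ satisfies \emph{Loud's assumption} with constant $b>0$ if
\begin{equation}
G(0)=0,\qquad\nabla G(0)=0,\qquad\beta(z,x)\geq\frac{b}{2}|z-x|^{2}\quad\forall x,z\in\V.
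\label{hp:loud}
\end{equation}
In this case $G(z)\geq b|z|^{2}/2$.

\begin{defn}\label{defn:sol}
Let $I$ be an interval and let $f\in L^{\infty}(I,H)$. A \emph{solution} is a function $u\in C^{0}(I,\V)\cap C^{1}(I,H)$ that satisfies (\ref{eqn:main}) in the sense of $\V'$-valued distributions, and whose energy $E:=\frac12|u'|^{2}+G(u)$ satisfies, in the sense of distributions,
\begin{equation}
E'\leq-c|u'|^{2}+\langle f,u'\rangle.
\label{eqn:energy}
\end{equation}
\end{defn}

When $\V=H=\re^{d}$, condition (\ref{eqn:energy}) is automatic, and it holds with equality. Limits superior of $|f|$ are always meant in the essential sense.

If $|f|\leq F$ with $F>0$, then $U(t):=c^{2}F^{-1}u(t/c)$ solves an equation of the same form with damping $1$, forcing term of norm at most $1$, and potential $x\mapsto c^{2}F^{-2}G(Fx/c^{2})$. This change multiplies the velocity by $c/F$, and replaces $b$ by $b/c^{2}$. Therefore, in the rest of this section and in all the proofs we assume, unless otherwise stated, that
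\[
c=1,\qquad|f|\leq1.
\]

\subsection{The perturbed energy}

\begin{lemma}\label{lemma:L}
Let $u$ be a solution, let $z\in\V$ and let $\lambda\in(0,1]$. Then
\[
L:=E-G(z)+\lambda\langle u',u-z\rangle+\frac{\lambda(1-\lambda)}{2}|u-z|^{2}
\]
satisfies, in the sense of distributions,
\begin{equation}
L'+\lambda L\leq\frac{\lambda^{2}(1-\lambda)}{2}|u-z|^{2}-\Big(1-\frac{3\lambda}{2}\Big)|u'|^{2}+\langle f,u'+\lambda(u-z)\rangle-\lambda\beta(z,u).
\label{eqn:L}
\end{equation}
If (\ref{hp:loud}) holds and $I=[0,+\infty)$, then $|u|+|u'|$ is bounded by a constant that depends only on $b$ and on an upper bound for $E(0)$. If moreover $f=0$, then $|u|+|u'|\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Since $u''\in L^{\infty}_{\mathrm{loc}}(I,\V')$, a mollification in time justifies the identity
\[
\langle u',u-z\rangle'=|u'|^{2}+\langle f-u',u-z\rangle-\big(G(u)-G(z)+\beta(z,u)\big).
\]
Combining it with (\ref{eqn:energy}) we obtain (\ref{eqn:L}).

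Now assume (\ref{hp:loud}), and take $z=0$ and $\lambda=\min\{b/2,1/6\}$. The right-hand side of (\ref{eqn:L}) is at most
\[
-\frac{\lambda^{2}}{2}|u|^{2}-\frac34|u'|^{2}+|f|\,(|u'|+\lambda|u|)\leq|f|^{2}.
\]
The conclusions follow because $L=G(u)+\frac12|u'+\lambda u|^{2}+\frac12\lambda(1-2\lambda)|u|^{2}$.
\end{proof}

\subsection{Averages of the past}

For a function $\varphi$ of the variable $s\geq0$ we write
\[
\Av_{\lambda}[\varphi]:=\int_{0}^{+\infty}\lambda e^{-\lambda s}\varphi(s)\,ds.
\]
This is an average with respect to a probability measure. We use the two rules
\begin{equation}
\Av_{\lambda}[\varphi']=\lambda\big(\Av_{\lambda}[\varphi]-\varphi(0)\big),
\qquad
\lambda\frac{d}{d\lambda}\Av_{\lambda}[\varphi]=\Av_{\lambda}[(1-\lambda s)\varphi].
\label{eqn:rules}
\end{equation}

Let $u$ be a solution with $|u|+|u'|$ bounded, and let us fix a time $t$. If $u$ is defined only on $[0,+\infty)$, we set $u:=u(0)$ and $f:=0$ for negative times, without requiring that the equation holds there. We describe the past through the functions
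\[
x(s):=u(t)-u(t-s),\qquad v(s):=x'(s)=u'(t-s),\qquad h(s):=f(t-s).
\]
We also set
\[
v_{0}:=u'(t),\qquad m(s):=\frac{x(s)}{s},\qquad y(s):=v(s)-m(s)=s\,m'(s).
\]
Thus $m(s)$ is the mean velocity during the last $s$ units of time. The functions $x$, $v$, $m$, $y$ are bounded. For $\lambda\in(0,1]$ we define three nonnegative numbers by
\[
\rho(\lambda)^{2}:=\Av_{\lambda}[|v|^{2}],\qquad
D(\lambda)^{2}:=\Av_{\lambda}[|y|^{2}],\qquad
R(\lambda)^{2}:=\lambda\Av_{\lambda}[s|m|^{2}].
\]
Since $|v|^{2}=|y|^{2}+(s|m|^{2})'$ and $m=v-y$, we have
\begin{equation}
\rho^{2}=D^{2}+R^{2},\qquad\Av_{\lambda}[|m|]\leq\rho+D.
\label{eqn:rho}
\end{equation}
The main quantities of this paper are
\begin{align*}
\Phi(\lambda)&:=\frac{\lambda}{2}|v_{0}|^{2}+\frac{1-\lambda}{2}R^{2}-\Av_{\lambda}[\langle h,m\rangle],\\
J(\lambda)&:=\frac{\lambda^{2}(1-\lambda)}{2}\Av_{\lambda}[|x|^{2}]-\Big(1-\frac{3\lambda}{2}\Big)\rho^{2}+\Av_{\lambda}[\langle h,v-\lambda x\rangle]-\frac{\lambda}{2}|v_{0}|^{2}.
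\end{align*}
Roughly speaking, $2\Phi(\lambda)$ is the square of the speed observed at the time scale $1/\lambda$. The equation and the convexity of $G$ enter through the sign of $J$.

\begin{lemma}[Sign of $J$]\label{lemma:J}
Let $\lambda\in(0,1]$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $H=\re^{d}$, $G$ is convex, and $u$ is a solution on $(-\infty,t]$ with $|u|+|u'|$ bounded, then
\[
J(\lambda)\geq\lambda\Av_{\lambda}\big[\beta(u(t),u(t-s))\big]\geq0.
\]
\item If (\ref{hp:loud}) holds and $u$ is a solution on $[0,+\infty)$, then
\[
J(\lambda)\geq\frac{b\lambda}{2}\Av_{\lambda}[|x|^{2}]-C\lambda e^{-\lambda t},
\]
where $C$ depends only on $b$ and on an upper bound for $E(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $z=u(t)$ in Lemma~\ref{lemma:L}, so that $L(t)=|v_{0}|^{2}/2$ and $u(t-s)-z=-x(s)$. We multiply (\ref{eqn:L}), at time $\tau$, by $\lambda e^{-\lambda(t-\tau)}$. In the first case $L$ is bounded, and integration over $(-\infty,t]$ gives the conclusion.

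In the second case we integrate over $[0,t]$. By Lemma~\ref{lemma:L} and $G(z)\geq0$, the boundary term $\lambda e^{-\lambda t}L(0)$ is at most $C\lambda e^{-\lambda t}$. Then we use $\beta(u(t),u(t-s))\geq b|x(s)|^{2}/2$. For $s>t$ we have $v=h=0$ and $|x|\leq C$, so that extending the integrals to all $s>0$ produces another error of size at most $C\lambda e^{-\lambda t}$.
\end{proof}

\begin{lemma}[Monotonicity formula]\label{lemma:mono}
For every $\lambda\in(0,1]$ we have
\begin{equation}
\lambda\Phi'(\lambda)+J(\lambda)+\Big(1-\frac{3\lambda}{2}\Big)D(\lambda)^{2}=\Av_{\lambda}[\langle h,y\rangle].
\label{eqn:mono}
\end{equation}
As a consequence, for every $\mu\in(0,1/6]$,
\begin{equation}
\frac12|v_{0}|^{2}-\Av_{1}[|m|]\leq\Phi(\mu)+\frac14\log\frac1\mu+3-\int_{\mu}^{1}\frac{J(\lambda)}{\lambda}\,d\lambda.
\label{eqn:mono-int}
\end{equation}
\end{lemma}

\begin{proof}
From (\ref{eqn:rules}) we find $\lambda(R^{2})'=2R^{2}-\lambda^{2}\Av_{\lambda}[|x|^{2}]$, and therefore
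\[
\lambda\Phi'=\frac{\lambda}{2}|v_{0}|^{2}+\Big(1-\frac{3\lambda}{2}\Big)R^{2}-\frac{\lambda^{2}(1-\lambda)}{2}\Av_{\lambda}[|x|^{2}]-\Av_{\lambda}[\langle h,m-\lambda x\rangle].
\]
Adding $J$ and using (\ref{eqn:rho}) we obtain (\ref{eqn:mono}).

Let us set
\[
W(s):=\int_{\mu}^{1}e^{-\lambda s}\,d\lambda,\qquad w(s):=\int_{\mu}^{1}\lambda e^{-\lambda s}\,d\lambda.
\]
Dividing (\ref{eqn:mono}) by $\lambda$ and integrating, we get
\[
\Phi(1)-\Phi(\mu)+\int_{\mu}^{1}\frac{J(\lambda)}{\lambda}\,d\lambda
=\int_{0}^{+\infty}\Big\{W\langle h,y\rangle-\Big(W-\frac32w\Big)|y|^{2}\Big\}\,ds.
\]
Since $e^{-\lambda s}$ is nonincreasing in $\lambda$, we have $w/W\leq(1+\mu)/2\leq7/12$, and hence $W-3w/2\geq W/8$. Recalling that $|h|\leq1$, the last integrand is at most
\[
\frac{W^{2}}{4(W-3w/2)}=\frac{W}{4}+\frac{3wW}{8(W-3w/2)}\leq\frac{W}{4}+3w.
\]
The integrals of $W$ and $w$ over $(0,+\infty)$ are $\log(1/\mu)$ and $1-\mu$. Finally, $\Phi(1)$ is at least the left-hand side of (\ref{eqn:mono-int}).
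\end{proof}

\subsection{Closing an arc of trajectory}

The next lemma reduces lower bounds to constructions on a finite time interval.

\begin{lemma}\label{lemma:close}
Let $G\in C^{\infty}(\re^{d})$ satisfy (\ref{hp:loud}). Let $w\in W^{2,\infty}((t_{0},t_{1}),\re^{d})$ satisfy
\[
w'(t_{0})=0,\qquad|\nabla G(w(t_{0}))|<1,\qquad|w''+w'+\nabla G(w)|\leq1\quad\text{a.e.}
\]
Then $w$ is the restriction of a periodic solution to (\ref{eqn:main}), with $c=1$ and a periodic forcing term such that $|f|\leq1$.
\end{lemma}

\begin{proof}
The map $\nabla G$ is a diffeomorphism of $\re^{d}$. The preimage of the segment from $0$ to $\nabla G(w(t_{0}))$ is a smooth path from $0$ to $w(t_{0})$ on which $|\nabla G|<1$. Before $t_{0}$ we let $w$ travel along this path, starting and ending at rest, so slowly that the forcing term has norm less than $1$.

After $t_{1}$ we let $w$ solve the equation with $f=0$. Then $w$ and $w'$ tend to $0$ by Lemma~\ref{lemma:L}, and so does $w''$. Multiplying $w$ by a smooth cutoff on $[T,T+1]$, with $T$ large, we bring it to rest at the origin with a forcing term of norm less than $1$. The loop so obtained can be repeated periodically.
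\end{proof}

\section{Optimal velocity bounds in Hilbert spaces}\label{sec:H}

Let $\K(\xi)$ denote the smallest constant such that
\[
\limsup_{t\to+\infty}|u'(t)|\leq\frac{\K(c^{2}/b)}{c}\limsup_{t\to+\infty}|f(t)|
\]
for all spaces $\V\subseteq H$, all potentials satisfying (\ref{hp:loud}), all bounded forcing terms, and all solutions on $[0,+\infty)$. By scaling, it depends only on $\xi=c^{2}/b$.

\begin{thm}[Upper estimate in Hilbert spaces]\label{thm:H-upper}
Let $b$, $c$, $F$ be positive numbers, let $G$ satisfy (\ref{hp:loud}), and let $|f|\leq F$. Then every solution to (\ref{eqn:main}) on $[0,+\infty)$ satisfies
\begin{equation}
|u'(t)|\leq\frac{F}{c}\left(1+\sqrt{18+\frac12\log^{+}\frac{c^{2}}{b}}\,\right)+Ce^{-\delta t}
\qquad\forall t\geq0,
\label{th:H}
\end{equation}
where $\delta:=\min\{b/(2c),c/6\}$, and $C$ depends only on $b$, $c$, $F$ and on an upper bound for $E(0)$. In particular, (\ref{eqn:intro-H}) holds.
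\end{thm}

\begin{thm}[Exact asymptotics of the optimal bound]\label{thm:H-lower}
We have
\[
\lim_{\xi\to+\infty}\frac{\K(\xi)}{\sqrt{\log\xi}}=\frac{1}{\sqrt2}.
\]
The limit is the same if one considers only smooth potentials on Euclidean spaces and periodic solutions.
\end{thm}

\begin{rmk}[Semilinear wave equations]
Let $\Omega\subseteq\re^{N}$ be a bounded open set, and consider
\[
u_{tt}+cu_{t}-\Delta u+g(u)=f(t,x)
\]
with Dirichlet boundary conditions. Assume that $g\in C^{1}(\re)$, $g(0)=0$, and $0\leq g'(s)\leq C(1+|s|^{p-1})$ for some $p\geq1$. We take $H=L^{2}(\Omega)$ and $\V=H^{1}_{0}(\Omega)\cap L^{p+1}(\Omega)$. Then (\ref{hp:loud}) holds with $b$ equal to the first eigenvalue of $-\Delta$.

If $(N-2)p\leq N$, the usual weak solutions satisfy the energy identity, and Theorem~\ref{thm:H-upper} applies to all of them. For larger $p$, including supercritical values, it applies to the Galerkin approximations, with uniform constants. Since (\ref{th:H}) is preserved by weak-$*$ limits, it holds for almost every $t$ for the weak solutions constructed in that way (see~\cite[Chapter~1]{lions}).

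In both cases the ultimate bound for $\|u_{t}\|_{L^{2}}$ is $O((\log c)^{1/2}/c)$ as $c\to+\infty$, uniformly with respect to $g$. By Theorem~\ref{thm:linear}, this order is attained already for $g=0$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:H-upper}}

We set $\mu:=\min\{b/2,1/6\}$. The letter $C$ denotes constants as in Lemma~\ref{lemma:J}.

\step{Estimate at the largest time scale}

We fix $t\geq0$ and evaluate all averages at $\lambda=\mu$. Lemma~\ref{lemma:J} gives $J(\mu)\geq\mu^{2}\Av_{\mu}[|x|^{2}]-Ce^{-\mu t}$. By the definition of $J$, and since $1-3\mu/2\geq3/4$, it follows that
\[
X:=\frac{\mu}{2}|v_{0}|^{2}+\frac34\rho^{2}-\rho
\leq\Av_{\mu}\Big[\mu|x|-\frac{\mu^{2}}{2}|x|^{2}\Big]+Ce^{-\mu t}\leq\frac12+Ce^{-\mu t}.
\]
From (\ref{eqn:rho}) we have $R\leq\rho$ and $\Av_{\mu}[|m|]\leq2\rho$. Therefore
\[
\Phi(\mu)\leq\frac{\mu}{2}|v_{0}|^{2}+\frac12\rho^{2}+2\rho\leq2X+4\rho-\rho^{2}\leq5+Ce^{-\mu t}.
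\]

\step{From the largest scale to the present velocity}

By Lemma~\ref{lemma:J}, $J(\lambda)/\lambda\geq-Ce^{-\mu t}$ for $\lambda\in[\mu,1]$. Thus (\ref{eqn:mono-int}) yields
\begin{equation}
\frac12|u'(t)|^{2}-\Av_{1}[|m|]\leq8+\frac14\log\frac1\mu+Ce^{-\mu t}=\frac{K^{2}}{2}-K+Ce^{-\mu t},
\label{eqn:almost}
\end{equation}
where $K:=1+(17+\frac12\log(1/\mu))^{1/2}>5$.

Let $\omega(t):=(|u'(t)|-K)^{+}$. Given $T>0$, let $t$ be a maximum point of $e^{\mu\tau}\omega(\tau)$ in $[0,T]$, and assume that $\omega(t)>0$. Then $|v(s)|\leq K+\omega(t)e^{\mu s}$ for every $s\geq0$, and the same bound holds for $|m(s)|$. Hence
\[
\Av_{1}[|m|]\leq K+\frac{\omega(t)}{1-\mu}\leq K+\frac65\omega(t).
\]
Since $|u'(t)|^{2}/2\geq K^{2}/2+K\omega(t)$, from (\ref{eqn:almost}) we deduce that $e^{\mu t}\omega(t)\leq C$. As $T$ is arbitrary, this holds for every $t\geq0$.

To obtain (\ref{th:H}) we observe that $1/\mu\leq6\max\{1,1/b\}$ and $\log6<2$, and we undo the scaling. Applying (\ref{th:H}) with larger and larger initial times gives (\ref{eqn:intro-H}).\qed

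\subsection{Proof of Theorem~\ref{thm:H-lower}}

In view of Theorem~\ref{thm:H-upper}, only the estimate from below needs a proof. The idea is to push $d$ particles up a slope, each on its own time scale, so that they all slide back to the bottom at the same moment.

Let $\ep\in(0,1/2)$. For $b$ small we set
\[
d:=\left\lfloor\frac1\ep\log\frac{\ep^{2}}{b}\right\rfloor,\qquad
\alpha:=\frac{1-\ep}{2}\sqrt{1-e^{-2\ep}},\qquad
s_{i}:=\frac{e^{\ep i}}{\ep}\quad(i=1,\ldots,d).
\]
On the interval $[-s_{d},0]$ we define $w=(w_{1},\ldots,w_{d})$ by
\[
w_{i}'+w_{i}=\alpha|t|\Big(1-\frac{|t|}{s_{i}}\Big)^{+},\qquad w_{i}(-s_{d})=0.
\]
Then $w_{i}=0$ for $t\leq-s_{i}$, while $0<w_{i}\leq\alpha s_{i}/4$ in $(-s_{i},0]$. Moreover $w\in W^{2,\infty}$, $w'(-s_{d})=0$, and
\begin{equation}
|w_{i}'(0)|=w_{i}(0)\geq\alpha\int_{0}^{+\infty}e^{-s}s\Big(1-\frac{s}{s_{i}}\Big)ds=\alpha\Big(1-\frac{2}{s_{i}}\Big)\geq\alpha(1-2\ep).
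\label{eqn:wi}
\end{equation}

We choose $\eta>0$ such that $w_{i}\geq\eta$ in $[-s_{i}/2,0]$ for every $i$. Then we choose a smooth convex function $\psi$ such that $\psi=0$ in $(-\infty,0]$ and $\psi'=\alpha$ in $[\eta,+\infty)$. The potential
\[
G(z):=\frac{b}{2}|z|^{2}+\sum_{i=1}^{d}\psi(z_{i})
\]
satisfies (\ref{hp:loud}). The function $f_{i}:=w_{i}''+w_{i}'+\psi'(w_{i})$ vanishes for $t<-s_{i}$, while
\[
f_{i}=\alpha\Big(\frac{2|t|}{s_{i}}-1\Big)+\psi'(w_{i})\in\Big[0,\frac{2\alpha|t|}{s_{i}}\Big]
\qquad\text{for }-s_{i}<t<0.
\]
Indeed, $0\leq\psi'\leq\alpha$, and $\psi'(w_{i})=\alpha$ when $|t|\leq s_{i}/2$. Summing geometric series we find
\[
\sum_{i=1}^{d}f_{i}^{2}\leq\frac{4\alpha^{2}}{1-e^{-2\ep}}=(1-\ep)^{2},
\qquad\qquad
b|w|\leq bs_{d}\leq\ep.
\]
Hence $|w''+w'+\nabla G(w)|\leq1$. Lemma~\ref{lemma:close} and (\ref{eqn:wi}) give $\K(1/b)\geq(1-2\ep)\alpha\sqrt{d}$, so that
\[
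\liminf_{b\to0^{+}}\frac{\K(1/b)^{2}}{\log(1/b)}\geq(1-2\ep)^{2}(1-\ep)^{2}\,\frac{1-e^{-2\ep}}{4\ep}.
\]
The right-hand side tends to $1/2$ as $\ep\to0^{+}$.\qed

\section{Optimal velocity bounds in finite dimension}\label{sec:d}

In this section $\V=H=\re^{d}$, and the constants depend on nothing but $d$.

\begin{thm}[Loud's estimate for systems]\label{thm:d-upper}
Let $G\in C^{1}(\re^{d})$ be convex, let $c>0$, let $f$ be bounded, and let $C_{d}:=300\cdot32^{d}$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Global bound).} Every bounded solution to (\ref{eqn:main}) on $(-\infty,T]$ satisfies
\[
\sup_{t\leq T}|u'(t)|\leq\frac{C_{d}}{c}\,\|f\|_{L^{\infty}(-\infty,T)}.
\]
\item \emph{(Ultimate bound).} Every bounded solution to (\ref{eqn:main}) on $[0,+\infty)$ satisfies
\[
\limsup_{t\to+\infty}|u'(t)|\leq\frac{C_{d}}{c}\limsup_{t\to+\infty}|f(t)|.
\]
If $G$ satisfies Loud's assumption for some $b>0$, then all solutions on $[0,+\infty)$ are bounded.
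\end{enumerate}
\end{thm}

\begin{thm}[Exponential growth is necessary]\label{thm:d-lower}
There exist $a>0$ and $\gamma>1$ with the following property. For every $d\geq1$ and $c>0$ there exist a potential $G\in C^{\infty}(\re^{d})$ satisfying Loud's assumption for some $b>0$, a periodic forcing term with $|f|\leq1$, and a periodic solution to (\ref{eqn:main}) such that
\[
\max_{t\in\re}|u'(t)|\geq\frac{a\gamma^{d}}{c}.
\]
\end{thm}

When the mass tends to zero we obtain an estimate for first order equations. Its point is that the constant is independent of $G$ and $T$.

\begin{cor}[Gradient flows]\label{cor:flow}
Let $G:\re^{d}\to(-\infty,+\infty]$ be convex and lower semicontinuous, let $p_{0}\in\partial G(u_{0})$, and let $f\in L^{\infty}((0,T),\re^{d})$. Then the solution to $u'+\partial G(u)\ni f$ with $u(0)=u_{0}$ satisfies
\[
\|u'\|_{L^{\infty}(0,T)}\leq C_{d}\|f-p_{0}\|_{L^{\infty}(0,T)}.
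\]
\end{cor}

\begin{proof}
Subtracting a linear function from $G$, we can assume that $p_{0}=0$, so that $u_{0}$ minimizes $G$. Suppose first that $\nabla G$ is Lipschitz continuous. We set $f:=0$ for $t<0$, and we consider the solution to $\ep u_{\ep}''+u_{\ep}'+\nabla G(u_{\ep})=f$ that equals $u_{0}$ for $t\leq0$. The function $u_{\ep}(\sqrt{\ep}\,t)$ solves (\ref{eqn:main}) with $c=1/\sqrt{\ep}$, and hence $|u_{\ep}'|\leq C_{d}\|f\|_{\infty}$ by Theorem~\ref{thm:d-upper}. As $\ep\to0^{+}$, a subsequence converges uniformly to the unique solution of the first order problem, which inherits the bound.

In general we apply this to the Moreau--Yosida regularizations of $G$. They are minimized at $u_{0}$, and the corresponding solutions converge uniformly to $u$ (see~\cite[Chapter~III]{brezis}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:d-upper}}

We show that, each time the observed speed doubles, the mean velocity must point in an essentially new direction. In $\re^{d}$ there is room for only $O(d)$ such directions.

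\step{Reduction to an extremal solution}

The last assertion of the theorem is part of Lemma~\ref{lemma:L}. In both statements $u$ and $u''+u'$ are bounded, and hence so are $u'$ and $u''$. Let $V$ be the left-hand side of the inequality to be proved, and let us choose times $t_{n}$ such that $|u'(t_{n})|\to V$. In statement~(2) we take $t_{n}\to+\infty$, and we normalize so that $|f|\leq1$ for large times.

A subsequence of the translates $u(t_{n}+\cdot)$ converges in $C^{1}_{\mathrm{loc}}$, and the forcing terms converge weakly-$*$. In this way we are reduced to a bounded solution on $(-\infty,0]$ such that
\begin{equation}
|f|\leq1,\qquad\qquad|u'(0)|=\sup_{t\leq0}|u'(t)|=V.
\label{eqn:extremal}
\end{equation}
We use the notation of section~\ref{sec:formula} with $t=0$, and we assume by contradiction that $V\geq300\cdot32^{d}$.

\step{A variance inequality}

Let $\nu$ be the probability measure $\lambda^{2}se^{-\lambda s}\,ds$ on $(0,+\infty)$, and let
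\[
M(\lambda):=\Av_{\lambda}[v]=\lambda\Av_{\lambda}[x]=\int m\,d\nu.
\]
Since $R^{2}=\int|m|^{2}\,d\nu$, the classical Poincar\'e inequality for $\nu$ reads
\begin{equation}
0\leq R^{2}-|M|^{2}\leq D^{2}.
\label{eqn:poincare}
\end{equation}
We recall its proof. By scaling we can take $\lambda=1$, so that $\nu$ has mean $2$. By the Cauchy--Schwarz inequality,
\[
R^{2}-|M|^{2}=\iint_{s<\sigma}|m(\sigma)-m(s)|^{2}\,d\nu(s)\,d\nu(\sigma)\leq\int_{0}^{+\infty}|m'(r)|^{2}k(r)\,dr,
\]
where
\[
k(r):=\iint_{s<r<\sigma}(\sigma-s)\,d\nu(s)\,d\nu(\sigma)=\int_{r}^{+\infty}(\sigma-2)\,d\nu(\sigma)=r^{2}e^{-r}.
\]
This proves (\ref{eqn:poincare}), because $y(r)=rm'(r)$.

\step{Choice of the time scales}

The function $m$ is bounded and tends to $0$ at infinity, and hence $\Phi(\lambda)\to0$ as $\lambda\to0^{+}$. On the other hand $J\geq0$, so that (\ref{eqn:mono-int}) with $\mu=V^{-2}$ gives
\[
\Phi(V^{-2})\geq\frac{V^{2}}{2}-V-\frac12\log V-3>\frac{V^{2}}{8}.
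\]
Therefore, for every $r\in[150,V/2]$ there is a smallest $\lambda_{r}\in(0,V^{-2}]$ such that $\Phi(\lambda_{r})=r^{2}/2$. The number $\lambda_{r}$ increases with $r$, and $\Phi'(\lambda_{r})\geq0$.

At $\lambda=\lambda_{r}$ the monotonicity formula (\ref{eqn:mono}) now gives $J+\frac34D^{2}\leq D$. Thus
\begin{equation}
D(\lambda_{r})\leq\frac43,\qquad\qquad J(\lambda_{r})\leq\frac13.
\label{eqn:good}
\end{equation}
Let $M_{r}:=M(\lambda_{r})$. From (\ref{eqn:rho}), (\ref{eqn:poincare}) and (\ref{eqn:good}) we obtain, still at $\lambda=\lambda_{r}$,
\begin{equation}
|M_{r}|^{2}\leq R^{2}\leq\rho^{2}\leq|M_{r}|^{2}+4,\qquad\qquad\Av_{\lambda}[|m|]\leq|M_{r}|+4.
\label{eqn:rhoM}
\end{equation}
Moreover,
\[
r^{2}=2\Phi=R^{2}+\lambda(V^{2}-R^{2})-2\Av_{\lambda}[\langle h,m\rangle],
\qquad0\leq\lambda(V^{2}-R^{2})\leq1.
\]
It follows that $\big|r^{2}-|M_{r}|^{2}\big|\leq2|M_{r}|+13$, and therefore
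\begin{equation}
r-5\leq|M_{r}|\leq r+5.
\label{eqn:Mr}
\end{equation}

\step{Comparison between two time scales}

Let us set
\[
q(s):=-\nabla G(u(-s))=v(s)-v'(s)-h(s),\qquad\Gamma(s):=G(u(-s))-G(u(0)).
\]
The inequality $\beta(u(-\sigma),u(-s))\geq0$ can be rewritten as
\[
\langle q(s),x(\sigma)\rangle\leq\Gamma(\sigma)+\beta(u(0),u(-s))\qquad\forall s,\sigma\geq0.
\]
Let $150\leq r<r'\leq V/2$, and let $\lambda:=\lambda_{r}<\lambda':=\lambda_{r'}$. We apply $\lambda\Av_{\lambda}$ in the variable $\sigma$, and $\Av_{\lambda'}$ in the variable $s$. By Lemma~\ref{lemma:J} and (\ref{eqn:good}) we obtain
\begin{equation}
\langle\Av_{\lambda'}[q],M_{r}\rangle\leq\lambda\Av_{\lambda}[\Gamma]+\frac{\lambda}{\lambda'}J(\lambda')\leq\lambda\Av_{\lambda}[\Gamma]+\frac13.
\label{eqn:cross}
\end{equation}

The energy identity says that
\[
\Gamma(\sigma)=\frac12V^{2}-\frac12|v(\sigma)|^{2}+\int_{0}^{\sigma}\langle v-h,v\rangle\,ds.
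\]
Together with (\ref{eqn:rules}) and (\ref{eqn:rhoM}), it implies that
\[
\lambda\Av_{\lambda}[\Gamma]\leq\frac12+\rho(\lambda)^{2}+\rho(\lambda)\leq|M_{r}|^{2}+|M_{r}|+\frac{13}{2}.
\]
By (\ref{eqn:rules}) we also have
\[
|\Av_{\lambda'}[q]-M_{r'}|=\big|\lambda'(M_{r'}-v_{0})+\Av_{\lambda'}[h]\big|\leq\frac{2}{V}+1\leq2.
\]
Inserting these two estimates in (\ref{eqn:cross}) we find
\[
\langle M_{r'},M_{r}\rangle\leq|M_{r}|^{2}+3|M_{r}|+7\leq|M_{r}|\,(|M_{r}|+4).
\]
Because of (\ref{eqn:Mr}), the unit vectors $e_{r}:=M_{r}/|M_{r}|$ satisfy
\begin{equation}
\langle e_{r'},e_{r}\rangle\leq\frac{r+9}{r'-5}.
\label{eqn:angles}
\end{equation}

\step{Counting directions}

We conclude with a standard trace argument. Let $n:=5d+1$ and $r_{k}:=75\cdot2^{k}$ for $k=1,\ldots,n$. These numbers belong to $[150,V/2]$. By (\ref{eqn:angles}), the Gram matrix $g_{jk}:=\langle e_{r_{j}},e_{r_{k}}\rangle$ satisfies
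\[
-1\leq g_{jk}\leq1.08\cdot2^{-|j-k|}\qquad\text{for }j\neq k.
\]
Since $g^{2}+g$ is nonpositive on $[-1,0]$ and increasing for $g\geq0$, for every $j$ we have
\[
\sum_{k=1}^{n}(g_{jk}^{2}+g_{jk})\leq2+2\cdot1.08+\frac23\cdot1.08^{2}<5.
\]
The matrix is positive semidefinite, with trace $n$ and rank at most $d$. Hence $\sum_{j,k}g_{jk}\geq0$ and $\sum_{j,k}g_{jk}^{2}\geq n^{2}/d$. It follows that $n^{2}/d<5n$, which contradicts the choice of $n$.\qed

\subsection{Proof of Theorem~\ref{thm:d-lower}}

Inequality (\ref{eqn:angles}) suggests what to look for. We need a continuous curve of directions that separate at the rate allowed by that inequality. Such a curve is necessarily fractal.

\begin{lemma}\label{lemma:curve}
There exist $\kappa>0$ and a positive integer $d_{0}$ such that, whenever $n\geq1$ is an integer and $d\geq d_{0}(n+1)$, there is a continuous curve $e:[0,n]\to\re^{d}$ with
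\[
|e(\tau)|=1,\qquad\qquad\langle e(\sigma),e(\tau)\rangle<\exp(-\kappa|\sigma-\tau|)\quad\text{for }\sigma\neq\tau.
\]
\end{lemma}

\begin{proof}
By Assouad's embedding theorem~\cite{assouad}, there exist an integer $k$, a constant $C$, and a map $\phi:[-3,3]\to\re^{k}$ such that
\[
|\sigma-\tau|^{1/2}\leq|\phi(\sigma)-\phi(\tau)|\leq C|\sigma-\tau|^{1/2}.
\]
Let $d_{0}:=k+1$, and let $B$ be the maximum of $|(1,\phi)|$. We define $\psi:\re\to\re^{d_{0}}$ by $\psi(\tau):=(1-|\tau|)(1,\phi(\tau))$ for $|\tau|\leq1$, and $\psi(\tau):=0$ otherwise. For $\tau\in[0,n]$ we set
\[
\Psi(\tau):=\big(\psi(\tau),\psi(\tau-1),\ldots,\psi(\tau-n)\big),\qquad e(\tau):=\frac{\Psi(\tau)}{|\Psi(\tau)|},
\]
adding zero components if $d>d_{0}(n+1)$. We observe that $0<|\Psi|\leq B$.

If $|\sigma-\tau|\geq2$, then $e(\sigma)$ and $e(\tau)$ are orthogonal. Otherwise, we choose $j\in\{0,\ldots,n\}$ such that $|\tau-j|\leq1/2$. Let $P$ be the linear map that sends a vector whose block of index $j$ is $(z_{0},z)\in\re\times\re^{k}$ to $z-z_{0}\phi(\sigma-j)$. It has norm at most $B$, and
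\[
Pe(\sigma)=0,\qquad|Pe(\tau)|\geq\frac{|\phi(\tau-j)-\phi(\sigma-j)|}{2B}\geq\frac{|\sigma-\tau|^{1/2}}{2B}.
\]
Hence, with $\kappa:=1/(8B^{4})$,
\[
\langle e(\sigma),e(\tau)\rangle=1-\frac12|e(\sigma)-e(\tau)|^{2}\leq1-\kappa|\sigma-\tau|<\exp(-\kappa|\sigma-\tau|).\qedhere
\]
\end{proof}

\step{A homogeneous convex function}

Given the curve of Lemma~\ref{lemma:curve}, we set
\[
r(\tau):=\frac14\exp(\kappa\tau),\qquad p(\tau):=r(\tau)e(\tau),\qquad S(z):=\max_{\sigma\in[0,n]}\langle p(\sigma),z\rangle.
\]
The function $S$ is convex, Lipschitz continuous, and positively homogeneous of degree one. For $\sigma\neq\tau$ we have
\[
\langle p(\sigma),e(\tau)\rangle<r(\sigma)\exp(-\kappa|\sigma-\tau|)\leq r(\tau)=\langle p(\tau),e(\tau)\rangle.
\]
Therefore $\partial S(e(\tau))=\{p(\tau)\}$. In other words, the slope of $S$ along the ray through $e(\tau)$ is radial, and yet it grows exponentially with $\tau$.

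Since $\partial S$ is bounded and has closed graph, by compactness there exists $\delta>0$ such that, for all $\tau\in[0,n]$,
\begin{equation}
|z-e(\tau)|\leq2\delta,\quad\zeta\in\partial S(z)\qquad\Longrightarrow\qquad|\zeta-p(\tau)|\leq\frac18.
\label{eqn:usc}
\end{equation}
We can assume that $r(n)\delta\leq1/8$.

\step{A spiral toward the origin}

We choose a smooth curve $\tilde e:[0,n]\to\re^{d}$ with $|\tilde e-e|\leq\delta$, and then a number $N>0$ such that $r(n)|\tilde e'|\leq N/8$. Given $A>0$, we set $\ell(\tau):=A\exp(-N\tau)$, and we define $\tau:[0,T]\to[0,n]$ and $w:[0,T]\to\re^{d}$ by
\[
\tau'=\frac{r(\tau)}{N\ell(\tau)},\qquad\tau(0)=0,\qquad\tau(T)=n,\qquad w:=\ell(\tau)\,\tilde e(\tau).
\]
Then
\[
w'=-r(\tau)\tilde e(\tau)+\frac{r(\tau)}{N}\tilde e'(\tau),
\qquad\text{so that}\qquad|w'+p(\tau)|\leq\frac14.
\]
The velocity is a smooth function of $\tau$ that does not depend on $A$. Hence $w''=O(1/A)$, while $T$ is proportional to $A$. We fix $A$ so large that
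\[
|w''|\leq\frac12,\qquad T\geq1,\qquad\delta\,\ell(n)\geq1.
\]

\step{The potential}

Let $S_{1}$ be the convolution of $S$ with a nonnegative mollifier supported in the unit ball. If $|z|\leq1$, then $(w+z)/\ell(\tau)$ lies within distance $2\delta$ of $e(\tau)$. By homogeneity and (\ref{eqn:usc}), it follows that $|\nabla S_{1}(w)-p(\tau)|\leq1/8$.

We choose $b>0$ such that $b|w|\leq1/8$ in $[0,T]$, and we set $G(z):=S_{1}(z)+b|z|^{2}/2$. Then
\[
|w'+\nabla G(w)|\leq\frac12,\qquad\qquad|\nabla G(w(0))|\leq\frac12.
\]
The potential $G$ is smooth. It satisfies (\ref{hp:loud}) after translating its minimum point to the origin and subtracting a constant, which we do.

\step{Conclusion}

In order to start from rest, we consider $u(t):=w(\theta(t))$, where $\theta(t):=t-1+e^{-t}$, up to the time $t_{1}$ at which $\theta(t_{1})=T$. Since $\theta''+\theta'=1$ and $0\leq\theta'\leq1$, we have $u'(0)=0$ and
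\[
|u''+u'+\nabla G(u)|=\big|(\theta')^{2}w''+w'+\nabla G(w)\big|\leq1.
\]
Moreover $t_{1}\geq1$, and hence $\theta'(t_{1})\geq1/2$. Therefore
\[
|u'(t_{1})|\geq\frac12\Big(r(n)-\frac14\Big)=\frac{\exp(\kappa n)-1}{8}.
\]
By Lemma~\ref{lemma:close}, this speed is attained by a periodic solution with $|f|\leq1$. For $d\geq2d_{0}$ we take $n=\lfloor d/d_{0}\rfloor-1$, and we obtain the theorem with $\gamma=\exp(\kappa/d_{0})$. The finitely many smaller dimensions are covered by any nonconstant periodic solution with $|f|\leq1$, after reducing $a$.\qed

\section{Optimal velocity bounds in the scalar case}\label{sec:scalar}

The supremum of the scalar constants over all $b$ is the same for linear and for nonlinear equations. For a fixed value of $b$, however, nonlinear equations can be worse.

\begin{thm}[The scalar case]\label{thm:scalar}
Let $d=1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
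\item \emph{(Optimal constant).} Theorem~\ref{thm:d-upper} holds with $2$ in place of $C_{d}$, and with no smaller constant.
\item \emph{(The linear equation is not extremal).} There exists $G\in C^{\infty}(\re)$, satisfying (\ref{hp:loud}) with $b=1$, with the following property. For every small enough $c>0$ there are a periodic forcing term and a periodic solution to (\ref{eqn:main}) such that
\[
\max|u|>\coth\left(\frac{c\pi}{2\sqrt{4-c^{2}}}\right)\|f\|_{\infty},
\qquad\qquad
\max|u'|>K(1,c)\,\|f\|_{\infty}.
\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:scalar}}

\step{Statement (1)}

By statement~(3) of Theorem~\ref{thm:linear}, the constant cannot be less than $2$. For the upper bound we consider a bounded solution satisfying (\ref{eqn:extremal}). By symmetry we can assume that $u'(0)=V$. Let $k:=-G'$, which is nonincreasing, and suppose that $V>2$.

We have $k(u(0))\geq V-1$, since otherwise $u''<0$ just before time $0$, against the maximality of $u'(0)$. Consequently $u''+u'\geq V-2>0$ wherever $u\leq u(0)$. This cannot happen for all negative times, because $u'+u$ is bounded. So there is a largest $t_{1}<0$ with $u(t_{1})=u(0)$. In $[t_{1},0]$ the function $e^{t}u'$ is strictly increasing. Hence $u$ first decreases to a minimum value, which we can assume to be $0$, and then increases to $\ell:=u(0)$.

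Let $y_{-}(\xi)$ and $y_{+}(\xi)$ be the speeds at which the point $\xi\in[0,\ell]$ is crossed in the two phases. The functions $1/y_{\pm}$ are integrable, their integrals being the durations of the phases. Moreover,
\[
y_{+}y_{+}'\leq k+1-y_{+},\qquad y_{-}y_{-}'\geq k-1+y_{-},\qquad y_{\pm}(0)=0,\qquad y_{-}(\ell)\leq y_{+}(\ell)=V.
\]
Since $k>1$ in $[0,\ell]$, we have $y_{-}'\geq1$, and thus $\ell\leq V$. Let us set
\[
\zeta(\xi):=\frac{V\xi}{\ell},\qquad
w_{\pm}:=\frac{y_{\pm}^{2}-\zeta^{2}}{2},\qquad
A_{\pm}(\xi):=\int_{0}^{\xi}\frac{2}{y_{\pm}+\zeta},\qquad
\theta_{\pm}:=k\pm(1-\zeta)-\zeta\zeta'.
\]
Both $\theta_{+}$ and $\theta_{-}$ are nonincreasing, because $\zeta'\geq1$. The two differential inequalities become
\[
(e^{A_{+}}w_{+})'\leq e^{A_{+}}\theta_{+},\qquad\qquad(e^{-A_{-}}w_{-})'\geq e^{-A_{-}}\theta_{-}.
\]
Since $w_{\pm}(0)=w_{+}(\ell)=0$ and $w_{-}(\ell)\leq0$, we deduce that
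\[
\int_{0}^{\ell}e^{A_{+}}\theta_{+}\geq0\geq\int_{0}^{\ell}e^{-A_{-}}\theta_{-}.
\]
The weight $e^{A_{+}}$ increases and the weight $e^{-A_{-}}$ decreases. Chebyshev's integral inequality for monotone functions then gives $\int_{0}^{\ell}\theta_{+}\geq0\geq\int_{0}^{\ell}\theta_{-}$. This is impossible, because $\int_{0}^{\ell}(\theta_{+}-\theta_{-})=(2-V)\ell<0$.

\step{Statement (2)}

We take $G(u):=u^{2}/2+\psi(u)$, where $\psi$ is convex and vanishes in $[0,+\infty)$. The free orbit of energy $1/2$ sweeps an interval $[-\ell,1]$, and its maximal speed is $1$. Its mean speed with respect to space is
\[
\bar v:=\frac{1}{1+\ell}\int_{-\ell}^{1}\sqrt{1-2G(u)}\,du.
\]
The mean over $[0,1]$ is $\pi/4$. If $\psi(u)=\max\{-u,0\}$, then $2G(-\sigma\ell)>\sigma^{2}$ for $\sigma\in(0,1)$, so that the mean over $[-\ell,0]$ is less than $\pi/4$. Therefore $\bar v<\pi/4$. This remains true for a smooth convex $\psi$ that vanishes in $[0,+\infty)$ and is uniformly close to $\max\{-u,0\}$. We fix such a $\psi$, and a number $\theta_{1}\in(\bar v,\pi/4)$.

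For $\theta\in[0,\theta_{1}]$ and $c\geq0$ small, we start from $u=1$ at rest. We apply the force $-c\theta$ until $u'$ vanishes, and then the force $c\theta$ until $u'$ vanishes again, at a point $P$. The turning points of the free orbit are nondegenerate, and hence the whole swing depends continuously on $(c,\theta)$. The energy identity gives
\[
G(P)-G(1)=c\,I(c,\theta),\qquad I(c,\theta):=\int(\theta-|u'|)\,|u'|\,dt,
\]
where $I$ is continuous and $I(0,\theta)=2(1+\ell)(\theta-\bar v)$.

For small $c>0$ we thus have $I(c,0)<0<I(c,\theta_{1})$. So $I(c,\theta)=0$ for some $\theta\in(0,\theta_{1})$, and then $P=1$. This yields a periodic solution with
\[
\|f\|_{\infty}\leq c\theta_{1},\qquad\max|u|\geq1,\qquad\max|u'|=1+o(1)\quad\text{as }c\to0^{+}.
\]
By (\ref{eqn:coth}) and Theorem~\ref{thm:linear}, both linear constants are asymptotic to $4/(\pi c)$ as $c\to0^{+}$. Since $1/\theta_{1}>4/\pi$, the proof is complete.\qed

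\section{Future perspectives and open problems}\label{sec:open}

Let $\Lambda_{d}$ be the optimal constant in Theorem~\ref{thm:d-upper}. We have shown that $\Lambda_{1}=2$ and $a\gamma^{d}\leq\Lambda_{d}\leq300\cdot32^{d}$, with no attempt to optimize the two bases.

\begin{open}
Decide whether $\Lambda_{d}^{1/d}$ has a limit, and compute it. Find $\Lambda_{2}$.
\end{open}

By Theorem~\ref{thm:scalar}, the linear formulas do not describe the worst case for a given convexity constant.

\begin{open}
For given $b$ and $c$, find the optimal ultimate bounds for $|u|$ and $|u'|$ in the scalar nonlinear equation.
\end{open}

The potentials in Theorem~\ref{thm:d-lower} are built from a fractal curve, and they have structure at a very large number of scales. Potentials of bounded algebraic complexity might behave more like quadratic ones.

\begin{open}
For convex polynomial potentials of a fixed degree, is the optimal constant bounded by a power of the dimension?
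\end{open}

\end{document}
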